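\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D_\rho}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathscr F}
\newcommand{\cm}{\mathscr C}
\newcommand{\Nc}{N_{\mathrm c}}
\newcommand{\Nv}{N_{\mathrm v}}

\begin{document}

\title[Hollow vortex streets in finite dimensions]{A finite-dimensional construction of global families of hollow vortex streets}
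\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hollow vortex street is a periodic array of constant-pressure cores moving steadily through an irrotational ideal fluid. Oikonomou and Walsh showed that a global curve of such streets emanates from every non-degenerate periodic point vortex equilibrium, and they described how the curve can end. We give a simpler proof. On a circular domain, the kinematic and Bernoulli conditions are linear problems that can be solved one after the other. What remains is one complex equation per vortex, which says that its boundary closes up. Both the desingularization and the continuation therefore take place in finite dimensions. The proof also shows that the distances between the vortices can be deleted from the blowup criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The wake of a cylinder often organizes itself into rows of eddies that travel downstream with little change of form. The oldest model of such a \emph{vortex street} replaces each eddy by a point vortex. One obtains true solutions of the free boundary Euler equations by using \emph{hollow vortices} instead. These are cores of finite size and constant pressure, around which an otherwise irrotational fluid circulates.

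Exact solutions are known for the translating pair \cite{Po,CLF}, the single row \cite{BSS}, and the staggered double row \cite{CG}. Using techniques from minimal surface theory, Traizet \cite{Tr} opened general non-degenerate equilibria into small hollow vortices of equal pressure. Chen, Walsh, and Wheeler \cite{CWW} treated finite configurations without this restriction and continued their solutions globally. Oikonomou and Walsh \cite{OW} then proved local and global theorems for singly periodic configurations. The last two papers regard the boundary conditions as a coupled nonlinear system in H\"older spaces. They must compute the kernel and range of its linearization, prove Schauder estimates for the linearization along the curve, and derive a priori H\"older bounds to secure compactness.

In this paper we prove the two main theorems of \cite{OW} without any of these steps. We use an idea from classical free streamline theory \cite{BZ}: first find the potential, then find the logarithm of the velocity, and recover the physical domain last, by an integration. This is how exact solutions such as those of \cite{CG,CLF} are found. We observe that it needs no explicit formulas. It works for any number of vortices, and it is analytic in the parameters all the way down to the point vortex limit.

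\subsection{Steady hollow vortices}

We work in a frame moving with the vortices. The fluid occupies the common exterior $\mathscr D\subset\mathbb C$ of the Jordan curves $\Gamma_k+nT$, where $1\le k\le M$, $n\in\mathbb Z$, and $T>0$ is the period. The curves are disjoint, mutually exterior, and oriented counterclockwise. A \emph{steady periodic hollow vortex configuration} consists of such a domain and a multivalued holomorphic potential $\mathsf w$, with $\partial_z\mathsf w$ single-valued and $T$-periodic, such that
\begin{equation}\label{problem}
\int_{\Gamma_k}\partial_z\mathsf w\,dz=\gamma_k,\qquad
\im(\mathsf w-cz)=m_k\ \text{ on }\Gamma_k,\qquad
|\partial_z\mathsf w-c|=q_k\ \text{ on }\Gamma_k
\end{equation}
for each $k$. Here $c\in\mathbb C$ is the wave speed, $m_k$ and $q_k$ are real constants, and the circulations $\gamma_k$ are real and nonzero. The second equation is the \emph{kinematic condition} and the third is the \emph{Bernoulli condition}.

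\subsection{Steady point vortices}

A periodic configuration of point vortices is described by
\[
\Lambda=(\zeta_1,\dots,\zeta_M,\gamma_1,\dots,\gamma_M,c,T)\in\mathbb P:=\mathbb C^M\times\mathbb R^M\times\mathbb C\times\mathbb R,
\]
where $T>0$, each $\gamma_k\ne0$, and the centers $\zeta_k$ are distinct modulo $T$. Its potential is
\[
w_0(\zeta)=\sum_{k}\frac{\gamma_k}{2\pi i}\log\sin\Big(\frac\pi T(\zeta-\zeta_k)\Big),
\]
and it is steady when $\V=(\V_1,\dots,\V_M)$ vanishes, where
\[
\V_k(\Lambda):=\sum_{j\ne k}\frac{\gamma_j}{2iT}\cot\Big(\frac\pi T(\zeta_k-\zeta_j)\Big)-c .
\]
A steady configuration $\Lambda_0$ is \emph{non-degenerate} if $D_\Lambda\V(\Lambda_0)$ has full rank. We then split the real coordinates as $\Lambda=(\lambda,\lambda')$, with $\lambda\in\mathbb R^{2M}$ and $D_\lambda\V(\Lambda_0)$ invertible. Along our curves $\lambda$ varies, while $\lambda'$ keeps its initial value $\lambda_0'$.

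\subsection{Conformal variable formulation}

As in \cite{CWW,OW}, we seek $\mathscr D=f(\D)$ and $\mathsf w=w\circ f^{-1}$, where
\[
\D:=\mathbb C\setminus\bigcup_{k,n}\overline{B_{|\rho|}(\zeta_k+nT)},
\]
the map $f$ is conformal and injective on $\overline{\D}$, and $\Gamma_k=f(\partial B_{|\rho|}(\zeta_k))$. Fix $\ell\ge2$ and $\alpha\in(0,1)$. We require that
\begin{equation}\label{regularity}
f-\id,\ w-w_0\in C^{\ell+\alpha}(\overline{\D})\quad\text{are bounded, holomorphic, and $T$-periodic.}
\end{equation}
The relative potential $W$, the relative velocity $U$, and the normalized Bernoulli constants $Q_k$ are defined by
\[
W:=w-cf,\qquad U:=\frac{W_\zeta}{f_\zeta},\qquad \rho^2q_k^2=\frac{\gamma_k^2}{4\pi^2}+\rho Q_k .
\]

Since the domain moves with the parameters, continuity and analyticity of a family are understood as in \cite{OW}. We write
\begin{equation}\label{ansatz}
f=\id+\rho^2\Z\mu,\qquad w=w_0+\rho\Z\nu,
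\end{equation}
where $\Z$ is the layer potential \eqref{Z} below. These properties then refer to $(\mu,\nu,Q,\lambda,\rho)$, with the densities $\mu$ and $\nu$ measured in $C^{\ell+\alpha}$ of the unit circle.

\subsection{Statement of results}

The first theorem is \cite[Theorem 1.1]{OW}.

\begin{theorem}[Desingularization]\label{local}
Let $\Lambda_0=(\lambda_0,\lambda_0')$ be a non-degenerate steady periodic point vortex configuration. There is a real-analytic curve
\[
\cm_{\mathrm{loc}}=\{(f(\rho),w(\rho),Q(\rho),\lambda(\rho),\rho):|\rho|\ll1\}
\]
with $f(0)=\id$, $w(0)=w_0$, $Q(0)=0$, and $\lambda(0)=\lambda_0$, whose points with $\rho\ne0$ are steady periodic hollow vortex configurations satisfying \eqref{regularity}. The points with parameters $\rho$ and $-\rho$ describe the same flow.
\end{theorem}

We identify these two points from now on. Degeneration of the conformal map and of the velocity is measured by
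\begin{align*}
\Nc^*&:=\sup_{\partial\D}|f_\zeta|+\sup_{\substack{\zeta,\zeta'\in\partial\D\\ \zeta\ne\zeta'}}\frac{|\zeta-\zeta'|}{|f(\zeta)-f(\zeta')|},\qquad
\Nv:=\sup_{\partial\D}\Big(|U|+\frac1{|U|}\Big),\\
\Nc&:=\Nc^*+\frac1{\min_{j\ne k}\dist(\Gamma_j,\Gamma_k)}+\frac1{\min_{j,k}\dist(\Gamma_j+T,\Gamma_k)} .
\end{align*}

\begin{theorem}[Global continuation]\label{global}
Suppose in addition that at least one circulation belongs to $\lambda_0'$. Then $\cm_{\mathrm{loc}}$ is contained in a curve $\cm$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item It has a continuous parameterization
\[
\cm=\{(f(s),w(s),Q(s),\lambda(s),\rho(s)):s\in[0,\infty)\}
\]
that starts at $(\id,w_0,0,\lambda_0,0)$. For $s>0$ we have $\rho(s)>0$, and the corresponding point is a steady periodic hollow vortex configuration satisfying \eqref{regularity}.
\item It has a real-analytic reparameterization near each of its points.
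\item The quantity $\Nc(s)+\Nv(s)+|\lambda(s)|$ is finite for every $s>0$ and tends to infinity as $s\to\infty$. In fact,
\begin{equation}\label{blowup}
\lim_{s\to\infty}\big(\Nc^*(s)+\Nv(s)+|\lambda(s)|\big)=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{OW}, together with the refinement \eqref{blowup}. The refinement says that the curve cannot end in a collision of vortices unless something else degenerates too.

Several ingredients of the proof are borrowed. The domain $\D$, the layer potential, and the scalings in \eqref{ansatz} come from \cite{CWW,OW}. So do the use of the argument principle for injectivity and the use of a fixed circulation to bound $\rho$ from below. The linear problem of Lemma~\ref{schwarz} is the classical modified Dirichlet problem, and solving it by a Fredholm equation is standard \cite{Mu,MR}. Recovering the point vortex equations as the limit of a period condition is in the spirit of \cite{Tr}. No result of \cite{CWW,OW} is assumed. Beyond textbook analysis, we use only the finite-dimensional case of the analytic continuation theorem on which \cite{OW} also relies; see Theorem~\ref{continuation}.

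\subsection{Plan of the paper}

Section~\ref{sec:layer} solves one linear boundary value problem on $\D$ and gives a criterion for injectivity. In Section~\ref{sec:formulation} we apply the linear theory twice. This reduces \eqref{problem} to $M$ complex equations $\F(\Lambda,\rho)=0$, which at $\rho=0$ are equivalent to $\V(\Lambda)=0$. Theorem~\ref{local} follows in Section~\ref{sec:local} from the ordinary implicit function theorem. Theorem~\ref{global} is proved in Section~\ref{sec:global}, where only the parameters need to be bounded. Section~\ref{sec:application} treats the von K\'arm\'an street.

\subsection*{Notation}

We write $\tau=e^{i\theta}$ for a point of the unit circle $\TT$, and a prime on a function of $\tau$ denotes $d/d\tau$. The \emph{$k$-th trace} of a function $g$ on $\overline{\D}$ is $\tau\mapsto g(\zeta_k+\rho\tau)$.

Let $\Pi$ be the projection onto the Fourier modes $\tau^{-1},\tau^{-2},\dots$. By Privalov's theorem \cite{Mu}, it is bounded on $C^{m+\alpha}(\TT,\mathbb C)$ for every integer $m\ge0$. Each element of its range $X^m$ extends holomorphically to $|\tau|>1$, vanishes at infinity, and is $C^{m+\alpha}$ up to $\TT$. Note that $2\Pi\re a=a$ for $a\in X^m$, and that a real function $u$ is constant exactly when $\Pi u=0$.

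\section{Layer-potential representations}\label{sec:layer}

Let $\mathcal U\subset\mathbb P\times\mathbb R$ be the open set on which $T>0$, each $\gamma_k\ne0$, and
\[
|\zeta_j+nT-\zeta_k|>2|\rho|\qquad\text{whenever }(j,n)\ne(k,0).
\]
It includes points with $\rho=0$. For $\rho\ne0$, let $\mathcal H$ be the space of bounded $T$-periodic holomorphic functions on $\D$ that are continuous up to the boundary. In the variable $e^{2\pi i\zeta/T}$, a function $g\in\mathcal H$ has removable singularities at $0$ and $\infty$. It thus becomes holomorphic on a domain of the Riemann sphere bounded by $M$ Jordan curves. In particular, the limits $g(\pm i\infty)$ exist and $|g|\le\sup_{\partial\D}|g|$.

For $a=(a_1,\dots,a_M)\in(X^m)^M$, put
\begin{equation}\label{Z}
\Z a(\zeta):=\frac{\rho}{2iT}\sum_j\int_\TT a_j(\sigma)\cot\Big(\frac\pi T(\zeta-\zeta_j-\rho\sigma)\Big)\,d\sigma .
\end{equation}
This is the operator of \cite{OW}, applied to the real density $-2\re a$. Letting $\im\zeta\to\pm\infty$, and integrating by parts when $m\ge1$, we get
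\begin{equation}\label{Zfacts}
\Z a(\pm i\infty)=\mp\frac{\rho}{2T}\sum_j\int_\TT a_j\,d\sigma,\qquad \rho\,\partial_\zeta\Z a=\Z a' .
\end{equation}
To find the traces, we remove the pole of the kernel by setting
\[
G_{kj}(\xi):=\frac\pi T\cot\Big(\frac\pi T(\zeta_k-\zeta_j+\xi)\Big)-\frac{\delta_{kj}}{\xi},\qquad
\mathcal K_ka(\tau):=\frac1{2\pi i}\sum_j\int_\TT a_j(\sigma)\,G_{kj}(\rho(\tau-\sigma))\,d\sigma .
\]
Cauchy's formula gives $\frac1{2\pi i}\int_\TT\frac{a_k(\sigma)}{\tau-\sigma}\,d\sigma=a_k(\tau)$ for $|\tau|>1$. Hence $\Z a\in\mathcal H\cap C^{m+\alpha}(\overline{\D})$, and its $k$-th trace is
\begin{equation}\label{trace}
\Z_ka:=a_k+\rho\,\mathcal K_ka .
\end{equation}
We use \eqref{trace} as the definition of $\Z_k$ when $\rho=0$.

At every point of $\mathcal U$, the function $G_{kj}$ has no pole in $|\xi|\le2|\rho|$. So $G_{kj}(\rho(\tau-\sigma))$ is holomorphic near $\{|\tau|\le1,\ |\sigma|\le1\}$, jointly with the parameters. It follows that $\mathcal K_k\colon(X^m)^M\to C^{m+\alpha}(\TT,\mathbb C)$ is compact and depends real-analytically on $(\Lambda,\rho)\in\mathcal U$. It also follows that $\Pi\mathcal K_k=0$, so that
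\begin{equation}\label{recover}
\Pi\Z_ka=a_k .
\end{equation}

\begin{lemma}[Linear problem]\label{schwarz}
Let $(\Lambda,\rho)\in\mathcal U$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\rho\ne0$ and $g\in\mathcal H$ has constant real part on each boundary circle, then $g$ is constant.
\item For each real $\varphi\in C^{m+\alpha}(\TT)^M$ there is a unique $a=\mathcal S\varphi\in(X^m)^M$ such that $\re\Z_ka-\varphi_k$ is constant for every $k$. The bounded real-linear operator $\mathcal S$ depends real-analytically on $(\Lambda,\rho)$, and $\mathcal S=2\Pi$ when $\rho=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the image of $g$, viewed on the sphere as above, is a nonempty bounded open set whose boundary lies on $M$ vertical lines. There is no such set.

(b) The condition on $a$ reads
\[
a_k+2\rho\,\Pi\re\mathcal K_ka=2\Pi\varphi_k,\qquad k=1,\dots,M.
\]
The operator on the left is the identity plus a compact operator, and it is the identity when $\rho=0$. If $\rho\ne0$ and $a$ is in its kernel, then $\Z a$ is constant by (a), so $a=0$ by \eqref{recover}. The operator is therefore invertible throughout $\mathcal U$. Its inverse is analytic in the parameters because inversion is an analytic map.
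\end{proof}

\subsection{Injectivity}

The derivative of our map $f$ will be an exponential, so conformality is automatic. Injectivity can then be checked on the boundary.

\begin{lemma}[Injectivity]\label{injectivity}
Let $\rho\ne0$, $f-\id\in\mathcal H\cap C^1(\overline{\D})$, and $f_\zeta=e^H$ with $H\in\mathcal H$. Suppose that $f$ is injective on $\partial\D$. Then the Jordan curves $\Gamma_k+nT$ are mutually exterior, $f$ preserves their orientation, and $f$ maps $\overline{\D}$ bijectively onto the closure of their common exterior.
\end{lemma}

\begin{proof}
The tangent $i\rho\tau\,e^{H(\zeta_k+\rho\tau)}$ to $\Gamma_k$ winds once around the origin. By the theorem of turning tangents, $\Gamma_k$ is traversed counterclockwise.

Let $z$ lie on none of the curves. Apply the argument principle to $f-z$ on the part of $\D$ inside a large circle, indented to avoid the discs. Since $f-\id$ is bounded, the outer contour contributes $1$, and
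\[
\#f^{-1}(z)=1-\#\{(k,n):\Gamma_k+nT\text{ encloses }z\}.
\]
The left side is nonnegative, so no curve encloses another. Points of the common exterior have exactly one preimage, and enclosed points have none. Finally, $f(\D)$ is open and contains no enclosed point, so it does not meet the curves.
\end{proof}

\section{Finite-dimensional formulation}\label{sec:formulation}

In terms of $W$, the boundary conditions say that
\[
\im W\qquad\text{and}\qquad \log|f_\zeta|-\log|W_\zeta|
\]
are constant on each circle. The first condition does not involve $f$. Once $W$ is known, the second is linear in $\log f_\zeta$. We solve them in this order for arbitrary $(\Lambda,\rho)$. Formulas on $\D$ assume $\rho\ne0$, but formulas on $\TT$ also make sense for $\rho=0$.

\subsection{Kinematic condition}

Near $\zeta_k$ we have $\partial_\zeta w_0(\zeta_k+\xi)=\frac{\gamma_k}{2\pi i\xi}+\sum_j\frac{\gamma_j}{2\pi i}G_{kj}(\xi)$. Up to an additive constant, the $k$-th trace of $w_0-c\zeta$ is therefore $\frac{\gamma_k}{2\pi}\theta+\rho v_k$, where
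\[
v_k(\tau):=\int_0^\tau\Big(\sum_j\frac{\gamma_j}{2\pi i}G_{kj}(\rho\sigma)-c\Big)\,d\sigma .
\]
Define
\begin{equation}\label{W}
\kappa:=-i\,\mathcal S(\im v)\in(X^\ell)^M,\qquad W:=w_0-c\zeta+\rho\Z\kappa .
\end{equation}
Then $\im(v_k+\Z_k\kappa)$ is constant, so $\im W$ is constant on each circle. Differentiating along the circle gives
\begin{equation}\label{speed}
i\rho\tau\,W_\zeta(\zeta_k+\rho\tau)=\frac{\gamma_k}{2\pi}(1+\rho p_k),\qquad p_k:=\frac{2\pi}{\gamma_k}\,\partial_\theta(v_k+\Z_k\kappa).
\end{equation}
The function $p_k\in C^{\ell-1+\alpha}(\TT)$ is real and has mean zero.

\subsection{Bernoulli condition}

We restrict attention to the open set
\[
\mathcal O:=\{(\Lambda,\rho)\in\mathcal U:1+\rho p_k>0\text{ on }\TT\text{ for every }k\}.
\]
It contains all points of $\mathcal U$ with $\rho=0$. For $\rho\ne0$, it consists of the points for which $W_\zeta$ has no zero on $\partial\D$. On $\mathcal O$, define
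\[
\varphi_k:=\frac{\log(1+\rho p_k)}{\rho},\qquad b:=\mathcal S\varphi\in(X^{\ell-1})^M,\qquad h:=\Z b-\Z b(+i\infty).
\]
Here and below, quotients by $\rho$ are extended continuously to $\rho=0$. By \eqref{Zfacts}, the traces of $h$ are $h_k:=\Z_kb+\frac\rho{2T}\sum_j\int_\TT b_j\,d\sigma$. By the choice of $b$, each $\beta_k:=\re h_k-\varphi_k$ is a constant. Together with \eqref{speed}, this gives
\begin{equation}\label{bernoulli}
\big|W_\zeta\,e^{-\rho h}\big|=\frac{|\gamma_k|}{2\pi|\rho|}\,e^{-\rho\beta_k}=:q_k\qquad\text{on }\partial B_{|\rho|}(\zeta_k).
\end{equation}
So the Bernoulli condition holds if $f_\zeta=e^{\rho h}$.

\subsection{The period map}

It remains to decide when $e^{\rho h}$ has a single-valued primitive. Define $\F_k\in\mathbb C$ and $\mu_k\in X^\ell$ by
\begin{equation}\label{F}
\Pi\Big(\frac{e^{\rho h_k}-1}{\rho}\Big)=\frac{\F_k}{\tau}+\mu_k' .
\end{equation}
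That is, $\F_k$ is the coefficient of $\tau^{-1}$, and $\mu_k$ is the primitive of the remaining terms. For $\rho\ne0$,
\begin{equation}\label{period}
\F_k=\frac1{2\pi i\rho^2}\int_{\partial B_{|\rho|}(\zeta_k)}e^{\rho h}\,d\zeta .
\end{equation}
Finally, set
\[
\nu:=\kappa+c\rho\mu,\qquad Q_k:=\frac{\gamma_k^2}{4\pi^2}\,\frac{e^{-2\rho\beta_k}-1}{\rho},
\]
and define $f$ and $w$ by \eqref{ansatz}. Then \eqref{regularity} holds, $w-cf$ is the function $W$ of \eqref{W}, and $Q_k$ is the normalization of the constant $q_k$ in \eqref{bernoulli}.

\begin{lemma}[Finite-dimensional formulation]\label{reduction}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item $\F=(\F_1,\dots,\F_M)$, $\mu$, $\nu$, and $Q$ are real-analytic functions of $(\Lambda,\rho)\in\mathcal O$.
\item At $\rho=0$ we have $\mu=0$, $Q=0$, $\nu_k=\overline{\V_k}\,\tau^{-1}$, and
\begin{equation}\label{limit}
\F_k(\Lambda,0)=-\frac{4\pi i}{\gamma_k}\,\overline{\V_k(\Lambda)} .
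\end{equation}
\item If $\rho\ne0$ and $\F(\Lambda,\rho)=0$, then $f_\zeta=e^{\rho h}$. If moreover $f$ is injective on $\partial\D$, then $f$ and $w$ define a steady periodic hollow vortex configuration.
\item $\F$ is even in $\rho$, and on its zero set $f$ and $w$ are unchanged when $\rho$ is replaced by $-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $v_k$ and the operators $\mathcal S$ and $\Z_k$ are analytic on $\mathcal U$, and hence so is $p_k$. The scalar functions $\rho^{-1}\log(1+\rho t)$ and $\rho^{-1}(e^{\rho t}-1)$ are holomorphic in $(\rho,t)$, the first of them where $\re(1+\rho t)>0$. They therefore act analytically on the Banach algebra $C^{\ell-1+\alpha}(\TT,\mathbb C)$. The remaining steps are products and bounded linear maps.

(b) Let $\rho=0$. Since $G_{kk}(0)=0$, we have $v_k=\V_k\tau$. As $\mathcal S=2\Pi$, we find in turn
\[
\kappa_k=\overline{\V_k}\,\tau^{-1},\qquad
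\varphi_k=p_k=\frac{2\pi i}{\gamma_k}\big(\V_k\tau-\overline{\V_k}\,\tau^{-1}\big),\qquad
h_k=-\frac{4\pi i}{\gamma_k}\,\overline{\V_k}\,\tau^{-1},\qquad \beta_k=0 .
\]
The left side of \eqref{F} equals $h_k$, and the claims follow.

(c) By \eqref{Zfacts}, the function $g:=e^{\rho h}-f_\zeta=e^{\rho h}-1-\rho\Z\mu'$ belongs to $\mathcal H$ and satisfies $g(+i\infty)=0$. By \eqref{recover} and \eqref{F}, applying $\Pi$ to its $k$-th trace gives $\rho\F_k/\tau=0$. So $g$ extends holomorphically across every disc. It is then bounded and entire, and $g=0$ by Liouville's theorem.

If $f$ is injective on $\partial\D$, Lemma~\ref{injectivity} shows that $\mathscr D=f(\D)$ is an admissible fluid domain and that $\mathsf w=w\circ f^{-1}$ is well defined. Its circulations are $\gamma_k$ because $w-w_0$ is single-valued. The other two conditions in \eqref{problem} follow from \eqref{W} and \eqref{bernoulli}.

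(d) By Lemma~\ref{schwarz}(a), the functions $W-w_0+c\zeta$ and $\rho h$ are determined in $\mathcal H$ by their boundary conditions, up to constants. The constants are fixed by the values at $\pm i\infty$: these sum to zero for the first function, and $h(+i\infty)=0$. None of these conditions involves the sign of $\rho$, so $\F$ is even by \eqref{period}. When $\F=0$, the function $f-\id$ is likewise determined by $f_\zeta=e^{\rho h}$ and the fact that its values at $\pm i\infty$ sum to zero. Finally, $w=W+cf$.
\end{proof}

\section{Vortex desingularization}\label{sec:local}

From now on we fix $\lambda'=\lambda_0'$. We regard $\mathcal O$ as an open subset of $\mathbb R^{2M}\times\mathbb R$ and $\F$ as a map $\mathcal O\to\mathbb R^{2M}$.

\begin{proof}[Proof of Theorem~\ref{local}]
Since $\V(\Lambda_0)=0$, formula \eqref{limit} shows that $\F(\lambda_0,0)=0$ and
\[
D_\lambda\F_k(\lambda_0,0)\,\dot\lambda=-\frac{4\pi i}{\gamma_k}\,\overline{D_\lambda\V_k(\Lambda_0)\,\dot\lambda}.
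\]
Thus $D_\lambda\F(\lambda_0,0)$ is invertible. By the analytic implicit function theorem, the zeros of $\F$ near $(\lambda_0,0)$ form an analytic graph $\lambda=\lambda(\rho)$. By Lemma~\ref{reduction}(a) and (b), the functions $\mu$, $\nu$, and $Q$ are analytic along this graph and vanish at $\rho=0$.

The traces of $f$ are $\zeta_k+\rho(\tau+\rho\Z_k\mu)$, and $\Z_k\mu$ is bounded in $C^1$. For small $\rho\ne0$ they parameterize small, nearly circular Jordan curves around points that are distinct modulo $T$. So $f$ is injective on $\partial\D$, and Lemma~\ref{reduction}(c) applies. The last assertion follows from Lemma~\ref{reduction}(d) and the uniqueness of the graph.
\end{proof}

\section{Global continuation}\label{sec:global}

We use the following result from the theory of Dancer \cite{Da} and Buffoni--Toland \cite{BT}.

\begin{theorem}[Analytic continuation]\label{continuation}
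Let $O\subset\mathbb R^n\times\mathbb R$ be open and let $F\colon O\to\mathbb R^n$ be real analytic. Suppose that $F(\lambda_0,0)=0$ and that $D_\lambda F(\lambda_0,0)$ is invertible. Then the half $\rho\ge0$ of the local curve of zeros $(\lambda(\rho),\rho)$ extends to a continuous curve $x\colon[0,\infty)\to F^{-1}(0)$, with $x(0)=(\lambda_0,0)$, that has a real-analytic reparameterization near each point. Either $x$ is periodic, or $x(s)$ eventually leaves every compact subset of $O$ as $s\to\infty$.
\end{theorem}

This is \cite[Theorem B.1]{CWWfronts} in finite dimensions, where its two other alternatives, loss of compactness and loss of Fredholmness, are void.

Let $\mathscr S$ be the set of zeros of $\F$ in $\mathcal O$ for which $\rho>0$ and $f$ is injective on $\partial\D$. By Lemma~\ref{reduction}(c), its points are hollow vortex configurations. At each of them, the traces of $f$ are $C^1$ embeddings of $\TT$ with disjoint images, $f-\id$ is bounded and periodic, and $0<q_k<\infty$. Hence $\Nc$ and $\Nv$ are finite on $\mathscr S$. The traces depend continuously on the parameters in $C^1$, so $\mathscr S$ is relatively open in $\F^{-1}(0)$.

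\begin{lemma}[Compactness]\label{compactness}
Suppose that one of the circulations belongs to $\lambda_0'$. For each $K>0$, the set of points of $\mathscr S$ at which $\Nc^*+\Nv+|\lambda|\le K$ is compact.
\end{lemma}

\begin{proof}
Take a sequence in this set. We suppress its index.

\emph{Step 1: the radius and the circulations.} On $\partial\D$, both $|f_\zeta|$ and $|U|$ lie in $[K^{-1},K]$. For the lower bound on $|f_\zeta|$, let $\zeta'\to\zeta$ in the definition of $\Nc^*$. Therefore
\begin{equation}\label{bounds}
K^{-2}\le|W_\zeta|\le K^2\qquad\text{on }\partial\D .
\end{equation}
By \eqref{speed}, the mean of $|W_\zeta|$ over the $k$-th circle is $|\gamma_k|/(2\pi\rho)$, so this ratio also lies in $[K^{-2},K^2]$. One circulation is fixed. Hence $\rho$ is bounded above and away from zero, and then so is every $|\gamma_k|$. Note also that $T>2\rho$.

\emph{Step 2: the discs stay apart.} Let $d$ be the least distance between two of the discs, and suppose that $d\to0$ along a subsequence. The stream function $\Psi=\im W$ is single-valued, harmonic, and constant on each circle. Since $W_\zeta\in\mathcal H$, the maximum principle gives $|\nabla\Psi|=|W_\zeta|\le K^2$ on $\D$. Let $B$ and $B'$ be discs at distance $d$. The shortest segment joining them lies in $\overline{\D}$, so the values of $\Psi$ on $\partial B$ and $\partial B'$ differ by at most $K^2d$.

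Choose $\zeta^*\in\partial B$ at distance $\sqrt d$ from $B'$, and rescale:
\[
\widetilde\Psi(\xi):=\frac{\Psi(\zeta^*+\sqrt d\,\xi)-\Psi(\zeta^*)}{\sqrt d}.
\]
The rescaled discs have radius $\rho/\sqrt d\to\infty$. Along a subsequence, $B$ and $B'$ therefore converge to two disjoint half-planes, which bound a strip of width one. All other discs leave every bounded set, since no third half-plane fits in the strip.

Now $|\nabla\widetilde\Psi|\le K^2$, and the boundary values of $\widetilde\Psi$ on the two circles are $0$ and $O(\sqrt d)$. By the boundary estimates for harmonic functions, a further subsequence converges locally in $C^1$, up to the boundary. The limit is a bounded harmonic function on the strip that vanishes on both sides, so it is zero. This contradicts the bound $|\nabla\widetilde\Psi(0)|\ge K^{-2}$ from \eqref{bounds}.

\emph{Step 3: passage to the limit.} By Steps 1 and 2 and the bound on $|\lambda|$, a subsequence converges to a point of $\mathcal U$ with $\rho>0$. The functions $p_k$ depend continuously on the point of $\mathcal U$, and
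\[
1+\rho p_k=\frac{2\pi\rho\,|W_\zeta|}{|\gamma_k|}\ge K^{-4}
\]
along the sequence. So the limit lies in $\mathcal O$. By Lemma~\ref{reduction}(a), it is a zero of $\F$, and the traces of $f$, $f_\zeta$, and $U$ converge uniformly. The bound $\Nc^*+\Nv+|\lambda|\le K$ thus persists in the limit. In particular, the limiting $f$ is injective on $\partial\D$.
\end{proof}

\subsection{Proof of the global continuation theorem}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $x(s)=(\lambda(s),\rho(s))$ be the curve given by Theorem~\ref{continuation} for $\F$. Section~\ref{sec:local} shows that $x(s)\in\mathscr S$ for small $s>0$. Let $s_*\in(0,\infty]$ be maximal such that $x(s)\in\mathscr S$ for $0<s<s_*$.

We claim that $x(s)$ eventually leaves every compact subset of $\mathscr S$ as $s\nearrow s_*$. If $s_*<\infty$, this holds because $x(s_*)\notin\mathscr S$, the set $\mathscr S$ being relatively open. If $s_*=\infty$, then $\rho(s)>0=\rho(0)$ for all $s>0$. So $x$ is not periodic, and the claim follows from Theorem~\ref{continuation}.

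By Lemma~\ref{compactness}, we conclude that $\Nc^*+\Nv+|\lambda|\to\infty$ as $s\nearrow s_*$. Now reparameterize $[0,s_*)$ by $[0,\infty)$. Parts (a) and (b) hold because $\mu$, $\nu$, and $Q$ are analytic functions of $x$. Part (c) holds because $\Nc\ge\Nc^*$ and because $\Nc$ and $\Nv$ are finite on $\mathscr S$.
\end{proof}

\begin{remark}
Step 2 of Lemma~\ref{compactness} is what yields the refinement \eqref{blowup}. Suppose instead that $\Nc$ is bounded by $K$ and that the centers lie in one period strip. Then a single line suffices: $|f_\zeta|\le K$ on $\D$, so one of the distances in $\Nc$ is at most $Kd$.
\end{remark}

\section{Application}\label{sec:application}

Symmetries pass to $\F$ through the uniqueness in Lemma~\ref{schwarz}. We illustrate this for two rows of opposite vortices. Let $M=2$ and
\begin{equation}\label{rows}
\zeta_2=-\zeta_1,\qquad \gamma_2=-\gamma_1\ne0,\qquad 2\zeta_1\notin T\mathbb Z .
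\end{equation}
The point vortices are steady when $c=\frac{i\gamma_1}{2T}\cot(2\pi\zeta_1/T)$. With $T=\pi$ and $\gamma_1=1$, the choice $\zeta_1=\frac\pi4+i$ gives the von K\'arm\'an street of \cite[Corollary 1.3]{OW}.

\begin{corollary}[Two-row streets]
From each steady configuration satisfying \eqref{rows} there emanates a curve as in Theorem~\ref{global} along which the centers, the circulations, and the period are fixed. On this curve $f$ is odd, $Q_1=Q_2$, and $\Nc^*+\Nv\to\infty$.
\end{corollary}

\begin{proof}
The map $\zeta\mapsto-\zeta$ preserves $\D$ and exchanges the two circles, and $\partial_\zeta w_0$ is even. For every $c\in\mathbb C$, Lemma~\ref{schwarz}(a) then shows first that $W_\zeta$ is even and next that $h$ is even. Hence $q_1=q_2$, and $\F_2=-\F_1$ by \eqref{period}. It therefore suffices to solve $\F_1(c,\rho)=0$. Since $\partial_c\V_1=-1$, Sections~\ref{sec:local} and~\ref{sec:global} apply to this equation with $\lambda=c$.

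On the resulting curve, $f_\zeta$ is even and the values of $f-\id$ at $\pm i\infty$ sum to zero, so $f$ is odd. Finally, $U\in\mathcal H$ and $U(\pm i\infty)=-c$. The maximum principle gives $|c|\le\Nv$, so $|\lambda|$ can be dropped from \eqref{blowup}.
\end{proof}

\end{document}
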